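\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\bep}{\bm{\epsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{On the semiclassical measures of open Walsh-baker maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all semiclassical measures of the long-lived eigenstates of Walsh-quantized open baker maps, at every decay rate, whenever the nonzero spectrum does not lie on a single circle. They are the diagonals of certain conditionally invariant states of a spin chain. We deduce a necessary and sufficient condition for the limit measure to be unique at an edge of the spectrum. It holds for the antiperiodic triadic map, where uniqueness was proved by Keating, Nonnenmacher, Novaes and Sieber. It fails for the periodic triadic map of Nonnenmacher and Rubin, which has a continuum of mutually singular limit measures at each edge. For that map, in dimension $3^k$, uniqueness survives up to a distance of order $(\log\log k)/k$ from the edge, and we find the sharp constant. For the antiperiodic map we also show that the standard Husimi measures have a unique, explicit limit at each edge.
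\end{abstract}

\maketitle

\section{Introduction}

The phase space densities of the eigenstates of a closed quantum system accumulate, in the semiclassical limit, on invariant measures of the classical motion. When the system has an opening, invariance is replaced by conditional invariance. A sequence of resonance eigenstates whose eigenvalues satisfy $|z|\to r>0$ can only converge to an \emph{eigenmeasure}, that is, a measure which the open map multiplies by $r^2$ \cite{KNPS,NR}. A chaotic map has a great many eigenmeasures for each $r$ \cite{DY}. Nonnenmacher and Rubin \cite{NR} asked which of them arise from quantum eigenstates. We answer this question for Walsh quantizations of open baker maps.

\subsection{Open Walsh-baker maps}

Fix a base $D\ge2$, a unitary $D\times D$ matrix $F$ and amplitudes $a_0,\dots,a_{D-1}\in[0,1]$. The $\eps$-th vertical strip of the baker map is a hole if $a_\eps=0$, and is partially absorbing if $0<a_\eps<1$. In dimension $N=D^k$, position states are written $|\eps_1\ra\ot\cdots\ot|\eps_k\ra$, where the $\eps_i$ are the digits of the position. We call the $k$ tensor factors \emph{sites}. The Walsh-quantized map \cite{NZ} acts by
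\be\label{e:B}
B(v_1\ot\cdots\ot v_k)=v_2\ot\cdots\ot v_k\ot Av_1,\qquad A=F^\dagger\operatorname{diag}(a_0,\dots,a_{D-1}).
\ee
Two examples have received most attention. Both have $D=3$ and $(a_0,a_1,a_2)=(1,0,1)$. The \emph{periodic} triadic map \cite{NZ,NR} has $F_{\eps\eps'}=3^{-1/2}e^{-2\pi i\eps\eps'/3}$. The \emph{antiperiodic} one \cite{KNNS} has $F_{\eps\eps'}=3^{-1/2}e^{-2\pi i(\eps+1/2)(\eps'+1/2)/3}$.

Let $\pi_\eps=|\eps\ra\la\eps|$ and $\tilde\pi_\eps=F^\dagger\pi_\eps F$. The Walsh-Husimi measure of a normalized state $\Psi$ gives the rectangle $[\bep'\cdot\bep]=[\eps'_{b'}\cdots\eps'_1\cdot\eps_1\cdots\eps_b]$ the weight
\[
H_\Psi([\bep'\cdot\bep])=\la\Psi|\pi_{\eps_1}\ot\cdots\ot\pi_{\eps_b}\ot1\ot\cdots\ot1\ot\tilde\pi_{\eps'_{b'}}\ot\cdots\ot\tilde\pi_{\eps'_1}|\Psi\ra .
\]
A \emph{semiclassical measure of radius $r$} is a limit, on every fixed rectangle and along some sequence $k\to\infty$, of the measures $H_{\Psi_k}$, where $B\Psi_k=z_k\Psi_k$ and $|z_k|\to r>0$. We regard it as a measure on the space $\{0,\dots,D-1\}^{\mathbb Z}$ of digit sequences.

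For each nonzero eigenvalue $\lambda$ of $A$, let $V_\lambda$ be its generalized eigenspace, and set $V=\bigoplus V_\lambda$. Since $B^k=A^{\ot k}$, every long-lived eigenstate ($z\ne0$) lies in $V^{\ot k}$. Its eigenvalue satisfies $r_{min}\le|z|\le r_{max}$, where $r_{min}$ and $r_{max}$ are the extreme values of $|\lambda|$. From now on $A$ denotes the restriction of $A$ to $V$, and
\[
Q=A^\dagger A:V\to V,\qquad \la u|Q|u\ra=\sum_\eps a_\eps^2\,|\la\eps|u\ra|^2 .
\]
\emph{We assume throughout that $r_{min}<r_{max}$.}

\subsection{Earlier results}

For the closed Walsh-baker map, Anantharaman and Nonnenmacher \cite{AN} proved quantum ergodicity and constructed exceptional limit measures; random eigenbases were studied later by Shou \cite{Shou}. For the periodic open map, a family of self-similar semiclassical measures was constructed in \cite{NR}.

The closest work to ours is that of Keating, Nonnenmacher, Novaes and Sieber \cite{KNNS} on the antiperiodic map. They proved the conjecture that the semiclassical measure is unique at each edge of the spectrum, $r=r_{max}$ or $r=r_{min}$. In the bulk they described the limits of one particular eigenbasis, and showed by an example that other limits exist. Their proofs use the orthogonality of the two eigenvectors of $A$, which does not hold for the periodic map. They left open whether the standard (Gaussian) Husimi measures also have unique limits at the edges.

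For generic open maps, recent heuristic and numerical work predicts one distinguished eigenmeasure for each decay rate \cite{CK,KLS}. Our constructions use the large degeneracies of the Walsh spectrum, and do not bear on that prediction.

\subsection{Statement of our results}

Let $\Gamma\subset\IC^*$ be the group generated by the ratios $\lambda/\lambda'$ for which $V_\lambda$ and $V_{\lambda'}$ are \emph{not} orthogonal. A \emph{sector} of $V^{\ot n}$ is the sum of the generalized eigenspaces of $A^{\ot n}$ whose eigenvalues lie in a given coset of $\Gamma$. Distinct sectors are orthogonal. Indeed, if $\prod\lambda_i$ and $\prod\lambda'_i$ lie in different cosets, then $\lambda_i/\lambda'_i\notin\Gamma$ for some $i$, and then $V_{\lambda_i}\perp V_{\lambda'_i}$.

Consider a sequence $\omega=(\omega_n)$ of density matrices on $V^{\ot n}$, each obtained from the next by tracing out the last site. For an operator $X$ on the first $n\ge0$ sites we write $\omega(X)=\Tr(\omega_nX)$.

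\medskip
\noindent{\bf Definition.} For $r>0$, such a sequence is an \emph{$r$-state} if

(a) $\omega(Q\ot X)=r^2\,\omega(X)$ for all $X$;

(b) each $\omega_n$ maps every sector of $V^{\ot n}$ into itself.

\noindent We denote the set of $r$-states by $\cS_r$.
\medskip

Viewing $\omega_n$ as an operator on $(\IC^D)^{\ot n}$, we associate with $\omega\in\cS_r$ the weights
\be\label{e:rho}
\rho_\omega([\bep'\cdot\bep])=r^{-2b'}\Big(\prod_{i=1}^{b'}a_{\eps'_i}^2\Big)\;\omega\big(\pi_{\eps'_{b'}}\ot\cdots\ot\pi_{\eps'_1}\ot\pi_{\eps_1}\ot\cdots\ot\pi_{\eps_b}\big).
\ee
By (a) these weights are consistent, and they define an eigenmeasure. For a normalized $\Psi\in V^{\ot k}$, let $\omega_n^\Psi$ be its reduced density matrix on the first $n$ sites. We write $\Psi_k\to\omega$ if $\omega_n^{\Psi_k}\to\omega_n$ for every $n$.

\begin{thm}\label{th:1}
Let $r_{min}\le r\le r_{max}$. The semiclassical measures of radius $r$ are exactly the measures $\rho_\omega$ with $\omega\in\cS_r$. More precisely:

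i) Any sequence of normalized eigenstates with $|z_k|\to r$ has a subsequence converging to some $\omega\in\cS_r$. Along it, $H_{\Psi_k}\to\rho_\omega$.

ii) For every $\omega\in\cS_r$ and every $z$ with $|z|=r$, there are normalized eigenstates $\Psi_k$, one for each large $k$, such that $z_k\to z$ and $\Psi_k\to\omega$.
\end{thm}

In particular the semiclassical measures of radius $r$ form a compact convex set, which does not depend on the argument of the limiting eigenvalue.

For the antiperiodic map, $A$ has the orthonormal eigenvectors $(1,0,-1)/\sqrt2$ and $(1,2,1)/\sqrt6$, with eigenvalues $1$ and $i/\sqrt3$ \cite{KNNS}. Thus $\Gamma$ is trivial, and a sector consists of the states with a given number of factors of the second kind. For the periodic map there is a single sector, so condition (b) is empty.

The next theorem decides when the limit is unique.

\begin{thm}\label{th:2}
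Let $r_{min}\le r\le r_{max}$. There is only one semiclassical measure of radius $r$ if and only if $r^2$ is the largest or the smallest eigenvalue of $Q$, and is simple.

For the periodic triadic map this fails for every $r$, including both edges. For that map, the Bernoulli eigenmeasure whose position digits have the law $(P_0,P_1,P_2)$ is a semiclassical measure of radius $r$ if and only if
\be\label{e:segment}
P_1=1-r^2,\qquad (P_0-P_2)^2\le(1-r^2)(3r^2-1).
\ee
This is a nondegenerate segment for every $r\in[r_{min},r_{max}]$.
\end{thm}

The antiperiodic map has $Q=\operatorname{diag}(1,1/3)$, so the first statement contains the edge theorem of \cite{KNNS}. The second shows that the edge conjecture is false for the quantization used in \cite{NR}.

When uniqueness fails, one may ask how fast the eigenvalues must approach the edge in order to restore it. Suppose that $\dim V=2$, and that $A$ has eigenvalues $\lambda,\lambda'$; either may be the larger in modulus. Every long-lived eigenvalue then satisfies $z^k=\lambda^{k-d}\lambda'^{\,d}$. The integer
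\[
d=k\,\frac{\log|z/\lambda|}{\log|\lambda'/\lambda|},
\]
which we call the \emph{degree}, measures the distance to the edge $|z|=|\lambda|$.

\begin{thm}\label{th:3}
Assume that $\dim V=2$ and that the eigenvectors of $A$ are not orthogonal. Let $f$ be the unit eigenvector for $\lambda$.

i) There is a constant $C$ such that every normalized eigenstate of degree $d$ satisfies
\[
1-\la f^{\ot n}|\omega^\Psi_n|f^{\ot n}\ra\le C^{\,n+d}\;k^{-2^{1-d}},\qquad 1\le n\le k .
\]
In particular, for any fixed $\eta>0$, all sequences of eigenstates with $d_k\le(1-\eta)\log_2\log k$ converge to the product state $(|f\ra\la f|^{\ot n})_n$.

ii) Every $\omega\in\cS_{|\lambda|}$ is the limit of a sequence of eigenstates with $d_k\le(1+o(1))\log_2\log k$.
\end{thm}

This applies to both edges of the periodic map. As $d$ crosses $\log_2\log k$, the set of limits jumps from a single point to the whole of $\cS_{|\lambda|}$.

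Our last result settles the question on standard Husimi measures raised in \cite{KNNS}.

\begin{thm}\label{th:4}
For the antiperiodic triadic map, if eigenstates $\Psi_k$ converge to $\omega\in\cS_r$, then their standard Husimi measures converge to a limit depending only on $\omega$. At each edge the limit is therefore unique. It has the form $\nu(dq)\times\kappa(dp)$, where $\nu$ is a Bernoulli measure and $\kappa$ is the weak limit of the partial products below:
\begin{align*}
|z_k|\to1:&\quad \nu\text{ has weights }(\tfrac12,0,\tfrac12), &&\kappa=\prod_{j\ge0}\big(1-\cos(4\pi3^jp)\big)\,dp;\\
|z_k|\to1/\sqrt3:&\quad \nu\text{ has weights }(\tfrac16,\tfrac23,\tfrac16), &&\kappa=\prod_{j\ge0}\tfrac23\big(1+\cos(2\pi3^jp)\big)^2\,dp .
\end{align*}
\end{thm}

Section~\ref{s:kin} collects the exact identities that we need and proves Theorem~\ref{th:1}(i). Section~\ref{s:constr} constructs eigenstates with a prescribed limit, using a lemma proved in the Appendix. Theorems~\ref{th:2} and \ref{th:4} are proved in Section~\ref{s:edge}, and Theorem~\ref{th:3} in Section~\ref{s:window}.

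\section{Long-lived eigenstates and their limits}\label{s:kin}

\subsection{Exact identities}

Let $T$ be the cyclic shift, given by \eqref{e:B} with $A$ replaced by the identity. For a set $S$ of sites, let $A_S$ apply $A$ at each site of $S$. On $V^{\ot k}$ we have
\be\label{e:powers}
B^n=T^nA_{[1,n]},\qquad B^{-n}=T^{-n}A_{[k-n+1,k]}^{-1},\qquad 0\le n\le k .
\ee
If $X$ acts on the first $v$ sites, $Y$ acts on the last $n$ sites and $n+v\le k$, it follows that
\be\label{e:egorov}
(B^\dagger)^n\,(X\ot1\ot Y)\,B^n=\big((A^\dagger)^{\ot n}\,Y\,A^{\ot n}\big)\ot X\ot 1 .
\ee

\subsection{Proof of Theorem~\ref{th:1}(i)}

By compactness we can extract a subsequence along which all the $\omega_n^{\Psi_k}$ converge. Taking the expectation of \eqref{e:egorov} with $n=1$ and $Y=1$ gives
\[
\la\Psi_k|Q\ot X|\Psi_k\ra=|z_k|^2\la\Psi_k|X|\Psi_k\ra,
\]
so the limit satisfies (a).

The state $\Psi_k$ is an eigenvector of $A^{\ot k}$, so it lies in one sector of $V^{\ot k}$. Decompose it according to the sectors of the first $n$ sites. Different terms then lie in different, hence orthogonal, sectors of the last $k-n$ sites. This gives (b).

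Finally, $\la Au|\tilde\pi_\eps|Au'\ra=a_\eps^2\la u|\pi_\eps|u'\ra$ for $u,u'\in V$. Hence \eqref{e:egorov} with $n=b'$ shows that $H_{\Psi_k}([\bep'\cdot\bep])$ is given by \eqref{e:rho}, with $r$ and $\omega$ replaced by $|z_k|$ and $\omega^{\Psi_k}$. $\hfill\square$

\subsection{Combination of two states}

If $\xi$ is a density matrix on $V$ which preserves the sectors, then $(\xi^{\ot n})_n$ is an $r$-state with $r^2=\Tr(Q\xi)$. Let $f_+$ and $f_-$ be unit eigenvectors of $A$ whose eigenvalues have moduli $r_{max}$ and $r_{min}$. Their product states belong to $\cS_{r_{max}}$ and $\cS_{r_{min}}$ respectively.

The following interpolation is modelled on the geometric series that produces classical eigenmeasures \cite{DY}.

\begin{lem}\label{l:wall}
Let $\omega^\pm\in\cS_{r_\pm}$ and $r_-<r<r_+$. Let $\omega^{(n)}$ be the state given by $\omega^+_n$ on the first $n$ sites, tensored with $\omega^-$ on the sites that follow. Set
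\[
c_0=\frac{r_+^2-r^2}{r_+^2-r_-^2},\qquad c_n=c_0\,\frac{r^2-r_-^2}{r_+^2}\Big(\frac{r}{r_+}\Big)^{2(n-1)}\quad(n\ge1).
\]
Then $\omega^r=\sum_{n\ge0}c_n\omega^{(n)}$ is an $r$-state, and $\omega^r\to\omega^\pm$ as $r\to r_\pm$.
\end{lem}

\begin{proof}
The $c_n$ are positive with sum $1$, and each $\omega^{(n)}$ satisfies (b). We have $\omega^{(n)}(Q\ot X)=r_+^2\,\omega^{(n-1)}(X)$ for $n\ge1$, and $\omega^{(0)}(Q\ot X)=r_-^2\,\omega^{(0)}(X)$. Condition (a) therefore follows from the identities $r_-^2c_0+r_+^2c_1=r^2c_0$ and $r_+^2c_{n+1}=r^2c_n$ for $n\ge1$.

As $r\to r_-$ we have $c_0\to1$. As $r\to r_+$ each $c_n$ tends to $0$, while $\omega^{(n)}$ agrees with $\omega^+$ on the first $n$ sites.
\end{proof}

\section{Eigenstates with a prescribed limit}\label{s:constr}

Suppose that $A^{\ot k}\varphi=z^k\varphi$ with $z\neq0$. The vectors
\be\label{e:x}
x_n=z^{-n}B^n\varphi
\ee
are then $k$-periodic in $n$, and their sum over a period is an eigenstate of $B$ with eigenvalue $z$, unless it vanishes. In \cite{NZ,NR,KNNS} this sum is formed from products of eigenvectors of $A$.

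We will instead take $\varphi$ to contain a long block distributed according to $\omega$. Averaging the translates of a block is a standard way to approximate an invariant state of a spin chain \cite{BR}. Here the block must be embedded in an exact eigenvector of $A^{\ot k}$, and the terms $x_n$ which see the block must outweigh all the others.

\subsection{Seeds and markers}

Since $\dim V\ge2$, there are orthonormal vectors $e_0,e_1$ such that $e_0$ is an eigenvector of $A$ and their span is $A$-invariant. The singlet
\[
s=(e_0\ot e_1-e_1\ot e_0)/\sqrt2
\]
is an eigenvector of $A\ot A$, and is orthogonal to $e_0\ot e_0$. Let $s'\in V^{\ot3}$ carry a singlet on its two outer sites and $e_0$ on its middle site. The \emph{marker}
\[
\mathfrak m_L=s\ot e_0^{\ot L}\ot s'\ot e_0
\]
is a unit eigenvector of $A^{\ot(L+6)}$.

\begin{lem}\label{l:seed}
Let $\omega_L$ be a density matrix on $V^{\ot L}$ which preserves the sectors, and let $\varepsilon>0$. There exist $K$ and a unit eigenvector $\Phi=\Phi'\ot\mathfrak m_L$ of $A^{\ot(L+K)}$, with $K\ge L+6$, such that $\|\omega_L^\Phi-\omega_L\|_1\le\varepsilon$.
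\end{lem}

Here $\|\cdot\|_1$ is the trace norm. The proof is in the Appendix.

Given $\omega\in\cS_r$ and $L$, we fix such a \emph{seed} $\Phi$ with $\varepsilon=L^{-1}(r^2/\|Q\|)^L$; note that $r^2\le\|Q\|$ by (a). An \emph{extension} of $\Phi$ is a vector $\varphi\in V^{\ot k}$ obtained as follows. The first $L$ factors of $\Phi$ occupy the sites $1,\dots,L$. Its other $K$ factors occupy consecutive sites further along the chain. The remaining sites carry a unit eigenvector of the corresponding tensor power of $A$. Every extension is a unit eigenvector of $A^{\ot k}$.

\begin{prop}\label{p:plateau}
Fix $\omega\in\cS_r$, $v\ge1$ and $C_0>0$, and let $L$ be large enough in terms of $v$ and $C_0$. Let $\varphi_k$ be extensions of the seed, with eigenvalues $z_k^k$ such that $|z_k|\to r$. Suppose that
\be\label{e:tail}
\limsup_{k\to\infty}\Big\|\sum_{n=L+1}^{k-1}x_n\Big\|\le C_0 .
\ee
Then $\sum_{n=0}^{k-1}x_n\ne0$ for large $k$, and its normalization $\Psi_k$ satisfies
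\[
\limsup_{k\to\infty}\|\omega_v^{\Psi_k}-\omega_v\|_1\le C(v,C_0)\,L^{-1/2}.
\]
\end{prop}

\begin{proof}
Let $X$ act on the first $v$ sites, with $\|X\|\le1$. For $0\le n\le L-v$, \eqref{e:egorov} gives $\la x_n|X|x_n\ra=|z_k|^{-2n}\la\varphi_k|Q^{\ot n}\ot X|\varphi_k\ra$. By (a) and our choice of $\varepsilon$,
\be\label{e:diag}
\big|\la x_n|X|x_n\ra-\omega(X)\big|\le L^{-1}+o(1),\qquad k\to\infty .
\ee
The same computation shows that $\|x_n\|\le2$ for $0\le n\le L$ and large $k$.

Now let $0\le n<n'\le L-v$. In both $x_n$ and $x_{n'}$ the marker is a tensor factor, and it lies beyond site $v$. In $x_{n'}$ it sits $t=n'-n$ sites further to the left. If $t\ge2$, the two sites which carry $s$ in $x_n$ both carry $e_0$ in $x_{n'}$. If $t=1$, the same holds for the two outer sites of $s'$. In either case $\la x_n|X|x_{n'}\ra=\la x_{n'}|X|x_n\ra=0$.

Consequently $\psi=\sum_{n=0}^{L-v}x_n$ satisfies
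\[
\big|\la\psi|X|\psi\ra-(L-v+1)\,\omega(X)\big|\le1+o(1),
\]
uniformly in $X$. Taking $X=1$ gives $\|\psi\|^2\ge L-v-o(1)$. The sum of all the other $x_n$ has norm at most $2v+C_0+o(1)$, and the result follows.
\end{proof}

Suppose that such extensions exist for every $L$, with $C_0$ \emph{independent of $L$}. Letting $L=L(k)$ tend to infinity slowly enough, we then obtain eigenstates $\Psi_k\to\omega$.

\subsection{Proof of Theorem~\ref{th:1}(ii) in the bulk}

Let $r=r_{min}^\delta\,r_{max}^{1-\delta}$ with $0<\delta<1$. Put $m=\lfloor\delta k\rfloor$ and $m'=k-L-K-m$. We fill the chain, from left to right, with
\[
\text{the first $L$ factors of }\Phi,\qquad f_-^{\ot m},\qquad\text{the other $K$ factors of }\Phi,\qquad f_+^{\ot m'} .
\]
The two long runs play the same role as in the example of \cite[Theorem~4]{KNNS}.

The $k$-th roots of the eigenvalue of this extension have moduli tending to $r$, and we may choose among them a root $z_k\to z$. By \eqref{e:powers}, for large $k$,
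\begin{align*}
\|x_{L+j}\|&\le2\,(r_{min}/|z_k|)^j, &&1\le j\le m,\\
\|x_{L+m+j}\|&\le2\,(r_{min}/|z_k|)^m\,(\|A\|/|z_k|)^j, &&1\le j\le K,\\
\|x_{k-j}\|=\|x_{-j}\|&=(|z_k|/r_{max})^j, &&1\le j< m' .
\end{align*}
The terms on the second line tend to zero, since $K$ is fixed and $m\to\infty$. Hence \eqref{e:tail} holds with
\[
C_0=\frac{2r_{min}}{r-r_{min}}+\frac{r}{r_{max}-r},
\]
which does not depend on $L$.

\subsection{Proof of Theorem~\ref{th:1}(ii) at the edges}

For $\omega\in\cS_{r_{max}}$, apply Lemma~\ref{l:wall} with $\omega^+=\omega$, taking for $\omega^-$ the product state of $f_-$. For $\omega\in\cS_{r_{min}}$, take $\omega^-=\omega$, and for $\omega^+$ the product state of $f_+$.

In both cases $\omega$ is a limit of states $\omega^{r'}\in\cS_{r'}$, with $r'$ in the bulk and $r'\to r$. Each $\omega^{r'}$ is the limit of eigenstates, defined for all large $k$, whose eigenvalues tend to $zr'/r$. Letting $r'=r'(k)$ tend to $r$ slowly enough completes the proof. $\hfill\square$

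\section{Quantum uniqueness at the edges of the spectrum}\label{s:edge}

\subsection{The criterion}

Let $q_-$ and $q_+$ be the smallest and largest eigenvalues of $Q$, so that $q_-\le r_{min}^2<r_{max}^2\le q_+$. The sectors of $V$ are orthogonal and $A$-invariant. Hence $Q$ has an orthonormal eigenbasis in which each vector lies in a sector. We distinguish three cases.

\smallskip
\emph{Case 1: $r^2=q_\pm$ is simple.} Then $r$ is the corresponding edge, and $f_\pm$ is the eigenvector of $Q$ for $q_\pm$. Let $\theta r^2$ be the nearest other eigenvalue of $Q$, and let $\Pi_n$ be the projector onto $f_\pm^{\ot n}$. The operator $r^{2n}(\Pi_n+\theta(1-\Pi_n))$ bounds $Q^{\ot n}$ from above if $r^2=q_+$, and from below if $r^2=q_-$. Any normalized eigenstate has $\la\Psi|Q^{\ot n}|\Psi\ra=|z|^{2n}$, and so
\be\label{e:rate}
\la\Psi|1-\Pi_n|\Psi\ra\le\frac{|z/r|^{2n}-1}{\theta-1},\qquad n\le k .
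\ee
As $|z|\to r$ the eigenstates converge to the product state of $f_\pm$, which proves uniqueness.

\smallskip
\emph{Case 2: $q_-<r^2<q_+$.} Let $u_\pm$ be vectors of the eigenbasis with eigenvalues $q_\pm$. Some convex combination $\xi$ of $|u_+\ra\la u_+|$ and $|u_-\ra\la u_-|$ satisfies $\Tr(Q\xi)=r^2$, and gives a product $r$-state. Lemma~\ref{l:wall}, applied to the product states of $u_\pm$, gives a second $r$-state.

The integral $\int a_{\eps_j}^2\,d\rho_\omega$ is the expectation of $Q$ at site $j$. For the first state it equals $r^2$ for every $j$. For the second it tends to $q_-$ as $j\to\infty$. The two measures are therefore different, and both are semiclassical by Theorem~\ref{th:1}.

\smallskip
\emph{Case 3: $r^2=q_\pm$ is multiple.} Let $u,u'$ be two vectors of the eigenbasis with this eigenvalue. Set $\xi=\frac12(|u\ra\la u|+|u'\ra\la u'|)$, and let $\Xi$ be the projector onto $(u\ot u'-u'\ot u)/\sqrt2$. Both partial traces of $\Xi$ equal $\xi$. The states
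\[
\xi\ot\xi\ot\cdots\qquad\text{and}\qquad\tfrac12\big(\Xi\ot\Xi\ot\cdots\;+\;\xi\ot\Xi\ot\Xi\ot\cdots\big)
\]
are shift invariant, satisfy (b), and have $Q=r^2$ at every site. They are thus $r$-states. The probability that $\eps_1=\eps_2$ is $\sum_\eps\la\eps|\xi|\eps\ra^2$ for the first, and half of this for the second, by antisymmetry. Again the two measures differ.

This proves the first statement of Theorem~\ref{th:2}.

\subsection{The periodic triadic map}

Let $\zeta=e^{2\pi i/3}$. The space $V$ has the orthonormal basis $F^\dagger|0\ra$, $F^\dagger|2\ra$, in which
\[
A=\frac1{\sqrt3}\begin{pmatrix}1&1\\1&\zeta\end{pmatrix}.
\]
We find $\Tr Q=4/3$ and $\det Q=1/3$, so $q_+=1$ and $q_-=1/3$. Moreover $|\Tr A|^2=1/3$ and $(\Tr A)^2-4\det A=(4-3\zeta)/3$. By the parallelogram law,
\[
r_{max}^2+r_{min}^2=\frac{1+\sqrt{37}}6,\qquad r_{max}^2\,r_{min}^2=\frac13 .
\]
Since $2/\sqrt3<(1+\sqrt{37})/6<4/3$, we obtain
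\[
1/3<r_{min}^2<r_{max}^2<1 .
\]
Every $r\in[r_{min},r_{max}]$ therefore falls under Case 2. The matrix $A$ is not normal, so its two eigenvectors are not orthogonal, and each $V^{\ot n}$ is a single sector.

Let $\xi$ be a density matrix on $V$. Its off-diagonal entry $w$ can be any complex number with $|w|\le1/2$, and
\[
P_\eps=\la\eps|\xi|\eps\ra=\tfrac13\big(1+2\operatorname{Re}(w\zeta^{2\eps})\big),\qquad \sum_\eps P_\eps^2=\tfrac13+\tfrac23|w|^2 .
\]
The laws obtained in this way are exactly those with $\sum P_\eps^2\le1/2$. Also $\Tr(Q\xi)=1-P_1$. Substituting $P_1=1-r^2$ and $P_0+P_2=r^2$ turns the inequality into \eqref{e:segment}.

Condition \eqref{e:segment} is thus necessary, as we see by taking $\xi=\omega_1$. It is sufficient, because the product state of $\xi$ is then an $r$-state. By \eqref{e:rho}, its measure has independent digits, with law $(P_0,P_1,P_2)$ in position and $(P_0,0,P_2)/r^2$ in momentum. Distinct Bernoulli measures are mutually singular. This ends the proof of Theorem~\ref{th:2}. $\hfill\square$

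\subsection{Standard Husimi measures}

We now prove Theorem~\ref{th:4}. Label the position states by $0\le x<N$. Let $Z$ be multiplication by $e^{2\pi i(x+1/2)/N}$, and let $S|x\ra=|x+1\ra$, with $|N\ra=-|0\ra$. For fixed integers $l,m$, the integral of $e^{2\pi i(lq-mp)}$ against the standard Husimi measure of $\Psi$ is $\la\Psi|Z^lS^m|\Psi\ra+o(1)$, uniformly in normalized $\Psi$. This is the usual equivalence of the anti-Wick and Weyl quantizations \cite{BDB}.

Let $Z_n$ be obtained from $Z$ by keeping only the first $n$ digits of the position. Then $\|Z^l-Z_n^l\|=O(|l|3^{-n})$. Let $S_n$ add $1$ modulo $3^n$ to the integer formed by the last $n$ digits. The operators $S^m$ and $S_n^m$ agree on $|x\ra$ unless this integer takes one of at most $|m|$ values.

The projection of each $|\eps\ra$ onto $V$ has squared norm $2/3$. In a state $\Psi\in V^{\ot k}$, each of the exceptional values therefore has probability at most $(2/3)^n$. For $k\ge2n$ we get
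\[
\la\Psi|Z^lS^m|\Psi\ra=\la\Psi|Z_n^lS_n^m|\Psi\ra+O_{l,m}\big((2/3)^{n/2}\big).
\]
By \eqref{e:egorov}, the first term on the right is determined by $|z|$ and $\omega^\Psi_{2n}$. Letting $k\to\infty$ and then $n\to\infty$ proves the first assertion.

At an edge, \eqref{e:rate} shows that $\omega$ is the product state of $f=(1,0,-1)/\sqrt2$ or of $f=(1,2,1)/\sqrt6$. Since $f$ is an eigenvector of $A$, the limit $k\to\infty$ of that first term is
\[
\la f^{\ot n}|Z_n^l|f^{\ot n}\ra\;\la f^{\ot n}|S_n^m|f^{\ot n}\ra .
\]
As $n\to\infty$, the first factor tends to the Fourier coefficient of the Bernoulli measure with weights $|\la\eps|f\ra|^2$. The second is a cyclic autocorrelation of $f^{\ot n}$. It differs by $O_m((2/3)^{n/2})$ from the non-cyclic autocorrelation, which is the $m$-th Fourier coefficient of
\[
\prod_{j=0}^{n-1}\Big|\sum_\eps\la\eps|f\ra\,e^{-2\pi i\eps3^jp}\Big|^2 .
\]
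Inserting the two vectors $f$ gives the stated products. $\hfill\square$

\section{The width of the uniqueness window}\label{s:window}

In this section we prove Theorem~\ref{th:3}. We divide $A$, $B$ and $z$ by $\lambda$, so that the edge is at $r=1$. In an orthonormal basis $e_0=f$, $e_1$ we then have
\[
Ae_0=e_0,\qquad Ae_1=\mu e_1+\beta e_0,\qquad \mu=\lambda'/\lambda,\quad|\mu|\ne1,\quad\beta\ne0 .
\]
The second eigenvector is $f'=e_0+ce_1$, with $c=(\mu-1)/\beta$. Set $M=\max(|\mu|,|\mu|^{-1})$.

We call a factor $e_1$ an \emph{excitation}, and write $p_i$ for the projector onto $e_1$ at site $i$. An eigenvector of $A^{\ot k}$ with eigenvalue $z^k=\mu^d$ is a combination of products of $d$ factors $f'$ and $k-d$ factors $e_0$. It therefore contains at most $d$ excitations. For any vector $y$ with at most $d$ excitations,
\be\label{e:count}
\sum_i\|p_iy\|^2\le d\,\|y\|^2 .
\ee
Note also that $|z|^{n}\le M^{d|n|/k}$ for every integer $n$.

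\subsection{Eigenstates of small degree}

If $d=0$ then $\Psi$ is a multiple of $f^{\ot k}$, so we assume $d\ge1$. Write $\Psi=\sum_{j=0}^d\Psi_j$, where $\Psi_j$ has exactly $j$ excitations. Set $\alpha_j=\|p_1\Psi_j\|$, so that $\alpha_0=\alpha_{d+1}=0$.

\begin{lem}\label{l:rec}
Let $E=(1+|\beta|)\sqrt d\,M^{3d}$. For $1\le j\le d$ and every integer $1\le\tau\le k$,
\[
\alpha_j\le E\,\big(\tau^{-1/2}+\tau^{1/2}\alpha_{j+1}\big).
\]
\end{lem}

\begin{proof}
Write $A=\Delta+\beta\sigma$, where $\Delta=\operatorname{diag}(1,\mu)$ and $\sigma=|e_0\ra\la e_1|$. For $0\le t<k$, a telescoping sum gives
\[
A_{[1,t]}=\Delta_{[1,t]}+\beta\sum_{i=1}^t\Delta_{[i+1,t]}\,\sigma_i\,A_{[1,i-1]} .
\]
Apply this to $\Psi$, using $A_{[1,i]}\Psi=z^iT^{-i}\Psi$. Multiply by $p_{t+1}$, and keep the part with $j$ excitations. We obtain
\[
z^t\,T^{-t}p_1\Psi_j=\Delta_{[1,t]}\,p_{t+1}\Psi_j+\beta\sum_{i=1}^tz^{i-1}\Delta_{[i+1,t]}\,T^{1-i}\,\sigma_1\,p_{t-i+2}\Psi_{j+1}.
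\]
Each operator $\Delta_S$ has norm at most $M^d$ on the vectors with at most $d$ excitations, and $\|\sigma_1y\|=\|p_1y\|$. Therefore
\[
\alpha_j\le M^{2d}\,\|p_{t+1}\Psi_j\|+|\beta|M^{3d}\sum_{i=2}^{t+1}\|p_i\,p_1\Psi_{j+1}\| .
\]
By \eqref{e:count} and the Cauchy-Schwarz inequality, the last sum is at most $\sqrt{td}\,\alpha_{j+1}$. By \eqref{e:count} again, we can choose $0\le t<\tau$ such that $\|p_{t+1}\Psi_j\|\le\sqrt{d/\tau}$.
\end{proof}

Put $\vartheta_j=k^{-2^{j-d-1}}$, so that $\vartheta_{d+1}=1/k$ and $\vartheta_j=\vartheta_{j+1}^{1/2}$. We show by downward induction that $\alpha_j\le9E^2\vartheta_j$. This holds for $j=d+1$.

Suppose that $\alpha_{j+1}\le b:=9E^2\vartheta_{j+1}$. If $b\ge1$, the claim for $j$ is trivial. Otherwise take $\tau=\lfloor1/b\rfloor$, which lies in $[1/(2b),1/b]$ and is at most $k$. Lemma~\ref{l:rec} then gives $\alpha_j\le(1+\sqrt2)E\sqrt b\le9E^2\vartheta_j$, as required.

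Summing over $j$, we find
\[
\|p_1\Psi\|^2\le81\,d\,E^4\,k^{-2^{1-d}} .
\]
For the other sites, \eqref{e:powers} gives $B^{i-1}p_i\Psi=z^{i-1}p_1\Psi$, whence $\|p_i\Psi\|\le(M\|A^{-1}\|)^{i-1}\|p_1\Psi\|$. Since $1-|f\ra\la f|^{\ot n}\le\sum_{i\le n}p_i$, the estimate of Theorem~\ref{th:3}(i) follows.

If $d\le(1-\eta)\log_2\log k$, then $C^d$ is bounded by a power of $\log k$, while $k^{-2^{1-d}}\le\exp(-2(\log k)^\eta)$. The bound then tends to zero. This proves part (i).

\subsection{Damping with a single excitation}

For part (ii) we need extensions satisfying \eqref{e:tail} which have very small degree. The long run of $f_-$ or $f_+$ used in Section~\ref{s:constr} is too expensive. We replace it with vectors of degree one in which a cancellation occurs.

\begin{lem}\label{l:damper}
There is a constant $C_1\ge1$ with the following property. For each $t\ge1$ there is a unit eigenvector $h_t$ of $A^{\ot2t}$, with eigenvalue $\mu$, such that
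\[
\|A_{[1,t]}h_t\|\le C_1t^{-1/2},\qquad\|A_{[t+1,2t]}^{-1}h_t\|\le C_1t^{-1/2},
\]
and $\|A_S^{\pm1}h_t\|\le C_1$ for every set $S$ of sites.
\end{lem}

\begin{proof}
Let $\Omega=e_0^{\ot t}$ and $w=t^{-1}\sum_{i=1}^te_0^{\ot(i-1)}\ot f'\ot e_0^{\ot(t-i)}$. Then $A^{\ot t}w=\mu w$, and $w-\Omega$ is orthogonal to $\Omega$, with norm $|c|t^{-1/2}$. The vector
\[
h=w\ot\Omega-\mu\,\Omega\ot w
\]
has eigenvalue $\mu$. Its component along $\Omega\ot\Omega$ is $1-\mu$, so $\|h\|\ge|1-\mu|$. On the other hand,
\[
\mu^{-1}A_{[1,t]}h=A_{[t+1,2t]}^{-1}h=w\ot\Omega-\Omega\ot w,
\]
and this vector has norm $\sqrt2\,|c|\,t^{-1/2}$.

Finally, $A_S^{\pm1}$ multiplies each of the $2t$ product vectors that make up $h$ by $1$ or by $\mu^{\pm1}$. Hence $\|A_S^{\pm1}h\|\le M(1+|\mu|)\|f'\|$. We take $h_t=h/\|h\|$.
\end{proof}

We call the first $t$ factors of $h_t$ its \emph{head}, and the last $t$ its \emph{tail}.

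\subsection{Proof of Theorem~\ref{th:3}(ii)}

Fix $\omega\in\cS_1$, an integer $L$ with its seed $\Phi$, and $\gamma\in(1,2)$. Choose $t_0$ with $C_1t_0^{-1/2}\le1/2$, and set $t_j=2^{\lceil\gamma^j\rceil}$ for $j\ge1$. Let $J$ be the largest integer with $Jt_J\le k/4$, and let $m=\lceil\sqrt J\,\rceil$. Then $J\to\infty$ as $k\to\infty$, and $J\le\log_\gamma\log_2k$.

For large $k$ we define an extension $\varphi$ by filling the chain, from left to right, with:
\begin{enumerate}
\item the first $L$ factors of $\Phi$;
\item the heads of $m$ copies of $h_{t_0}$;
\item the heads of $h_{t_1},\dots,h_{t_J}$;
\item the other $K$ factors of $\Phi$, followed by as many factors $e_0$ as are needed to reach a total of $k$ sites;
\item the tails of $h_{t_J},\dots,h_{t_1}$;
\item the tails of the $m$ copies of $h_{t_0}$, in reverse order.
\end{enumerate}
Its eigenvalue is $\mu^d$, where
\be\label{e:degree}
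d=J+m+O_\Phi(1)\le(1+o(1))\log_\gamma\log k .
\ee
In particular $d\le2J$ for large $k$, and any $k$-th root $z$ of $\mu^d$ satisfies $|z|\to1$.

We now check \eqref{e:tail}. By periodicity, we may represent the indices in that sum by the positive $n$ for which site $n$ belongs to parts 2--4, and the negative $n$ for which site $k+n+1$ belongs to parts 5--6. We say that $n$ \emph{lies in} the head, tail or part containing that site. By \eqref{e:powers}, $\|x_n\|$ is the product of $|z|^{-n}$ and of one norm for each tensor factor of $\varphi$.

\smallskip
\emph{Parts 2 and 6.} Here $|n|\le k/d$, so $|z|^{-n}\le M$. Also $\|A_{[1,L]}\Phi\|\le2$. If $n$ lies in the head or tail of the $i$-th copy of $h_{t_0}$, Lemma~\ref{l:damper} gives $\|x_n\|\le2MC_12^{1-i}$. The norms of these terms add up to at most
\[
C_0=8MC_1t_0,
\]
which depends neither on $L$ nor on $\gamma$.

\smallskip
\emph{Parts 3, 4 and 5.} For $1\le j\le J$, let $I_j$ be the set of $n$ lying in the head or tail of $h_{t_j}$. Let $I_{J+1}$ be the set of $n$ lying in part 4. By the maximality of $J$, we have $\#I_j\le4jt_j$ in all cases.

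If $n\in I_j$ with $j<J$, then $|n|\le k/d$ for large $k$, because $t_{J-1}\le2k^{1/\gamma}$. Thus $|z|^{-n}\le M$. If $j\ge J$, we use $|z|^{-n}\le M^d\le M^{2j}$. With $C_\Phi=\max_S\|A_S\Phi\|$, Lemma~\ref{l:damper} yields
\[
\|x_n\|\le C_\Phi\,2^{-m}\,(M^2C_1)^j\prod_{1\le i<j}t_i^{-1/2},\qquad n\in I_j .
\]
The condition $\gamma<2$ enters through the estimate
\[
\log_2\Big(t_j\prod_{1\le i<j}t_i^{-1}\Big)\le\gamma^j+1-\frac{\gamma^j-\gamma}{\gamma-1}=-\frac{2-\gamma}{\gamma-1}\,\gamma^j+O_\gamma(1).
\]
It shows that the series $\sum_j j\,(M^2C_1)^{2j}\,t_j\prod_{1\le i<j}t_i^{-1}$ converges. Writing $I=\bigcup_jI_j$, we conclude that
\[
\sum_{n\in I}\|x_n\|^2\le C(\Phi,\gamma)\,4^{-m}.
\]

It remains to pass from this sum of squares to the norm of the sum. Let $l,l+1$ be the sites of $\varphi$ that carry the singlet $s$ of the marker. The singlet is an eigenvector of $A\ot A$. So for every $n\in I$ except $n=l$, the vector $x_n$ has the tensor factor $s$ on the sites $l-n$ and $l+1-n$ (mod $k$), and hence an excitation on one of these two sites.

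Each $x_n$ has at most $d$ excitations. A given product of vectors $e_0,e_1$ therefore occurs in at most $2d+1$ of the $x_n$, $n\in I$. Applying the Cauchy-Schwarz inequality to each coordinate, we get
\[
\Big\|\sum_{n\in I}x_n\Big\|^2\le(2d+1)\sum_{n\in I}\|x_n\|^2\le(4J+1)\,C(\Phi,\gamma)\,4^{-\sqrt J}\longrightarrow0 .
\]

Thus \eqref{e:tail} holds with the constant $C_0$ above. We apply Proposition~\ref{p:plateau}, and let $L\to\infty$ and $\gamma\to2$ slowly enough with $k$. This gives eigenstates $\Psi_k\to\omega$, whose degrees are at most $(1+o(1))\log_2\log k$ by \eqref{e:degree}. $\hfill\square$

\appendix
\section*{Appendix: construction of the seed}

We prove Lemma~\ref{l:seed} in three steps. Each step adds sites on the right, and changes the reduced density matrix of the first $L$ sites by an arbitrarily small amount. In the last two steps the added sites play a role similar to that of the reference system which lifts a superselection rule in \cite{AS}.

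Call a vector in $V^{\ot n}$ \emph{homogeneous of weight $\chi$} if it lies in the generalized eigenspace of $A^{\ot n}$ for the eigenvalue $\chi$. Weights multiply under tensor products.

\subsection{A purification inside one sector}

Diagonalize $\omega_L=\sum_{i=1}^Ic_i|u_i\ra\la u_i|$, with orthonormal vectors $u_i$, each lying in a sector. The vectors
\[
b_i=e_0^{\ot2(i-1)}\ot s\ot e_0^{\ot2(I-i)},\qquad1\le i\le I,
\]
are orthonormal and have a common weight. Set
\[
u=\sum_{i=1}^I\sqrt{c_i}\;u_i\ot\Big(\bigotimes_{j\ne i}u_j\Big)\ot b_i .
\]
This is a unit vector, and its reduced density matrix on the first $L$ sites is $\omega_L$. Every term contains each $u_j$ exactly once, so $u$ lies in a single sector.

\subsection{Equalizing the weights}

We claim that for every $g\in\Gamma$ and $\varepsilon>0$ there are homogeneous vectors $R,R'$, on the same number of sites, such that $\|R\|=1$, $\|R'-R\|<\varepsilon$, and the weight of $R'$ is $g$ times that of $R$.

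By taking tensor products, it suffices to treat a generator $g=\lambda'/\lambda$, since the set of generators is closed under inversion. As $V_\lambda$ and $V_{\lambda'}$ are not orthogonal, we can choose a unit vector $y\in V_\lambda$ and a vector $y'\in V_{\lambda'}$ with $\la y|y'\ra=1$. Put
\[
R=y^{\ot t},\qquad R'=\frac1t\sum_{i=1}^ty^{\ot(i-1)}\ot y'\ot y^{\ot(t-i)} .
\]
Because $y'-y$ is orthogonal to $y$, we have $\|R'-R\|=\|y'-y\|\,t^{-1/2}$. This proves the claim.

Now write $u=\sum_{i=1}^{I'}u^{(i)}$, where $u^{(i)}$ is homogeneous of weight $\chi_i$. Each ratio $\chi_1/\chi_i$ belongs to $\Gamma$. Let $R_i,R'_i$ be a pair of vectors as above for this ratio. Then
\[
u'=\sum_iu^{(i)}\ot R_1\ot\cdots\ot R_{i-1}\ot R'_i\ot R_{i+1}\ot\cdots\ot R_{I'}
\]
is homogeneous. Its distance to $u\ot R_1\ot\cdots\ot R_{I'}$ is at most $\varepsilon\sum_i\|u^{(i)}\|$, which is as small as we wish.

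\subsection{Jordan blocks}

If $A$ is diagonalizable, $u'$ is already an eigenvector, and we set $u''=u'$. Otherwise write $A=\lambda e^{\mathfrak n}$ on each $V_\lambda$, with $\mathfrak n$ nilpotent. On any tensor power of $V$, let $\mathfrak N$ be the sum of the copies of $\mathfrak n$ at all sites. It is nilpotent and preserves weights, and a homogeneous vector annihilated by $\mathfrak N$ is an eigenvector.

Choose $y,y'$ in the same space $V_\lambda$, with $\|y\|=1$, $\mathfrak ny=0$, $\mathfrak ny'=y$ and $y'\perp y$. Let $Y_j\in V^{\ot t}$ be $(t-j)!/t!$ times the sum of all products of $j$ factors $y'$ and $t-j$ factors $y$. These vectors all have weight $\lambda^t$, and they satisfy
\[
\mathfrak NY_0=0,\qquad\mathfrak NY_j=Y_{j-1},\qquad\|Y_j\|=O_j(t^{-j/2}).
\]
The sum
\[
u''=\sum_{j\ge0}\big((-\mathfrak N)^ju'\big)\ot Y_j
\]
has a finite number of nonzero terms, independent of $t$, and is defined once $t$ is large. It is homogeneous, and $\mathfrak Nu''=0$ by telescoping. Its distance to $u'\ot y^{\ot t}$ tends to zero as $t\to\infty$.

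The vector $\Phi=(u''/\|u''\|)\ot\mathfrak m_L$ has the required properties. $\hfill\square$

\end{document}
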